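\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\hypBag}{\ensuremath{\mathbf{(AS)_{bag}}}}
\newtheorem*{assumptionset}{Assumption set \hypBag}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\lo}{\ell^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmin}{argmin}
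\newcommand{\oob}{\crit_{\mathrm{OOB}}}
\newcommand{\moob}{\mh_{\mathrm{OOB}}}

\begin{document}
\title{Choosing among bagged estimators in heteroscedastic regression:
optimality of the out-of-bag error and the need for overpenalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A standard way of choosing among estimators is to minimize an unbiased estimate of
their risk. When the noise level depends on the position in the feature space, such
an estimate cannot be read from the dimension of a model, and Arlot \cite{Arl:shape}
proved that all dimensionality-based penalties are then suboptimal. Resampling adapts
to heteroscedasticity. However, the proofs that it performs as well as the best
full-sample estimator rely on an explicit description of the estimators: linear
smoothers \cite{Li,And}, regressograms \cite{Arl:VF,Arl:RP}, or projections onto
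strongly localized bases \cite{NS}. Two questions are central in \cite{Arl:shape}.
Can optimal selection be obtained without the additional computations that resampling
requires? And how should one \emph{overpenalize}, that is, depart from unbiased risk
estimation, as a function of the signal-to-noise ratio? The second one is left there
as an open problem.

This paper studies both questions for a class of estimators with no explicit
description: the bagged versions \cite{Bre96} of \emph{arbitrary} learning rules. The
class contains Breiman's random forests \cite{Bre01}, with greedy splits, bootstrap
samples and finitely many trees. Each bagged estimator comes with a risk estimate that
needs no additional fit, the out-of-bag error, which is routinely used for tuning
\cite{PWB}. To our knowledge, no optimality result was available for this practice.
We only assume that responses and predictions are bounded. The design, the regression
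function, the noise level and the learning rules are otherwise arbitrary.

\medskip

Let $n$ be the sample size, $M$ the number of candidate estimators and $\lo$ the
excess loss of the best one. The main results are stated in
Sections~\ref{sec.oob} and~\ref{sec.over}.

First, out-of-bag selection satisfies an oracle inequality with leading constant one
(Theorems~\ref{th.dev} and~\ref{th.oracle}). With $B$ bags, it is asymptotically
optimal as soon as, for some $\eps>0$,
\begin{equation}\label{eq.intro}
\lo \;\ge\; n^{\eps}\left(\min\left\{\frac{M^2}{n},\frac1{\sqrt n}\right\}
+\frac1B\right).
\end{equation}
For a fixed number of candidates and enough bags, this covers every rate
$n^{-\beta}$ with $\beta<1$.

Second, the threshold $\min\{M^2/n,n^{-1/2}\}$ is the right one. Below it, the
out-of-bag choice can be worse than the oracle by a power of $n$, with probability
tending to one (Theorem~\ref{th.fail}). Thus the number of candidates enters through
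$M^2$, where results on linear models would suggest $\ln M$. The exponent $2$ comes
from the Gotsman--Linial bound on the sensitivity of polynomial threshold functions.

Third, an explicit overpenalization term, proportional to a jackknife standard
deviation, lowers the threshold to $\ln(Mn)\ln(n)/n$ (Theorem~\ref{th.pen}). Up to
logarithmic factors, this term cannot be made smaller
(Proposition~\ref{pro.minpen}), and no selection procedure has a smaller remainder
(Proposition~\ref{pro.minimax}).

Section~\ref{sec.frame} describes the framework and Section~\ref{sec.ure} reviews
earlier work. Section~\ref{sec.concl} returns to the two questions above. Proofs are
gathered in Section~\ref{sec.proofs}.

\section{Framework}\label{sec.frame}

\subsection{Least-squares regression}

We observe $n\ge2$ independent copies $Z_i=(X_i,Y_i)$ of a pair $Z=(X,Y)$ with
distribution $P$ on $\X\times\R$, where $\X$ is any measurable space. With
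$s(x)=\E[Y\mid X=x]$, we write $Y_i=s(X_i)+\xi_i$. The conditional distribution of the
noise $\xi_i$, and in particular its variance, may depend on $X_i$ in any way. Let
$\gamma(t,(x,y))=(t(x)-y)^2$ and let $P_n$ be the empirical distribution. The excess
loss of a predictor $t$ is
\[
\ell(t):=P\gamma(t)-P\gamma(s)=\norm{t-s}^2 ,
\]
where the norm is that of $L^2$ for the distribution of $X$. We write
$[n]=\{1,\dots,n\}$.

\subsection{Bagged estimators}

A \emph{base rule} is any measurable map that turns a finite sequence of observations
and an independent random seed into a predictor. A \emph{bag} is a random sequence of
$k$ indices in $[n]$, independent of the data. Applying the base rule to $B$
independent bags, with independent seeds, gives \emph{fits} $h_1,\dots,h_B$. The
bagged estimator is
\[
\sh:=\frac1B\sum_{b=1}^B h_b .
\]
We allow $B=\infty$, in which case averages over $b$ are replaced by expectations
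given the data. A number $q\in(0,1)$ is fixed throughout.

\begin{assumptionset}\leavevmode
\begin{itemize}
\item[\textbf{\textup{(Ab)}}] $|Y|\le1$ a.s., and all fits take values in $[-1,1]$.
\item[\textbf{\textup{(Ar)}}] The indices of a bag are drawn uniformly, either without
replacement with $k\le(1-q)n$ \textup{(}subsampling\textup{)}, or with replacement with
$k\le n$ \textup{(}bootstrap\textup{)}.
\end{itemize}
\end{assumptionset}

Any other bound in \textbf{(Ab)} reduces to $1$ by scaling. The condition on the fits
holds automatically for rules that average responses, such as regressograms, nearest
neighbours and regression trees. For other rules it is obtained by clipping. No
stability, consistency or linearity is required.

\subsection{Estimator selection}

Let $(\sh_m)_{m\in\M_n}$ be a family of $M$ bagged estimators satisfying \hypBag. Each
has its own base rule, resampling scheme and bag size, and uses at least $B$ bags. For
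random forests, $m$ may encode the number of candidate variables per split, the leaf
size and the bag size. The oracle loss and the oracle risk are
\[
\lo:=\min_{m\in\M_n}\ell(\sh_m)\qquad\text{and}\qquad
R^\star:=\min_{m\in\M_n}\E[\ell(\sh_m)] .
\]
The family and $P$ may change with $n$. A data-driven choice $\mh$ is
\emph{asymptotically optimal} if $\ell(\sh_{\mh})/\lo\to1$ in probability. It is
\emph{asymptotically optimal in risk} if
$\limsup\E[\ell(\sh_{\mh})]/R^\star\le1$.

\section{Unbiased risk estimation for bagged estimators}\label{sec.ure}

\subsection{The out-of-bag criterion}

Let $\sh_m^{(-i)}$ be the average of the fits whose bag does not contain $i$, or $0$ if
there is none. The out-of-bag error and the associated choice are
\[
\oob(m):=\frac1n\sum_{i=1}^n\bigl(Y_i-\sh_m^{(-i)}(X_i)\bigr)^2
\qquad\text{and}\qquad
\moob\in\argmin_{m\in\M_n}\oob(m).
\]
For $B=\infty$ this is leave-one-out cross-validation, an unbiased estimate of the
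prediction risk at sample size $n-1$. It only uses the fits that already make up
$\sh_m$.

\subsection{Earlier results}

Breiman \cite{Bre01} reported from experiments that the out-of-bag error is about as
accurate as a test sample of size $n$. Cornec \cite{Cor} proved one-sided deviation
bounds for the average validation error of the individual fits, a quantity that
ignores the gain due to averaging. Ramosaj and Pauly \cite{RP} showed that out-of-bag
residuals of a consistent forest estimate the noise variance consistently. The closest
work is that of Du, Patil, Roeder and Kuchibhotla \cite{DPRK}. They tune general
ensembles with a different out-of-bag estimate, extrapolated from pairs of fits.
Assuming that the relevant risks converge, they bound its additive error by a term of
order $n^{-1/2}\ln n$ plus terms given by the assumed rates of convergence. An
additive bound of this kind says nothing about the ratio $\ell(\sh_{\mh})/\lo$ when
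$\lo\le n^{-1/2}$.

Oracle inequalities for cross-validation among arbitrary rules are known \cite{VDL}.
They need large validation sets, and they concern estimators trained on fewer
observations, unless a stability assumption is added \cite{LM}. Bagging is known to be
stable in mean square for every bounded base rule \cite{SBW,LB}, and mean-square
stability controls the variance of cross-validation \cite{KKV,BBJM}. We use these
three ideas in Lemmas~\ref{le.holdout}, \ref{le.harm}(i) and~\ref{le.loo}
respectively. They do not compare the error of the criterion with the \emph{realized}
loss $\ell(\sh_m)$, which for a general rule can be much smaller than its expectation.
This comparison is the main difficulty.

\section{Out-of-bag selection}\label{sec.oob}

\subsection{Accuracy of the out-of-bag error}

Since $P_n\gamma(s)$ does not depend on the estimator, what matters for selection is
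how well $\oob-P_n\gamma(s)$ estimates the excess loss.

\begin{theorem}\label{th.dev}
For every $\alpha,\eps>0$, a constant $K_1$ depending only on $(q,\alpha,\eps)$ exists
such that the following holds. Let $\sh$ be any bagged estimator satisfying \hypBag,
and let $\delta\in[n^{-\alpha},1]$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq.dev}
\bigl|\oob-P_n\gamma(s)-\ell(\sh)\bigr|\le K_1n^{\eps}\Bigl(\sqrt{u\,\ell(\sh)}+u\Bigr),
\qquad u=\min\left\{\frac1{\delta^2n},\frac1{\sqrt n}\right\}+\frac1B .
\end{equation}
\end{theorem}

Theorem~\ref{th.dev} is proved in Section~\ref{sec.proof.dev}.

\begin{remark}
For fixed $\delta$ and $B\ge n$, the bound \eqref{eq.dev} has, up to $n^\eps$, the form
of Bernstein's inequality for an independent test sample of size $n$. If moreover
$\ell(\sh)=O_\Prob(n^{-\beta})$ for some $\beta>0$, it gives
\[
\oob-P\gamma(\sh)=(P_n-P)\gamma(s)+o_\Prob(n^{-1/2}).
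\]
The error on a test sample of size $n$ has the same expansion, with $P_n$ replaced by
the empirical distribution of that sample. Breiman's observation then holds exactly at
first order.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{th.oracle}
For every $\alpha,\eps>0$, a constant $K_2$ depending only on $(q,\alpha,\eps)$ exists
such that the following holds. Assume \hypBag, and let $\delta\in(0,1]$ satisfy
$M/\delta\le n^{\alpha}$. Then, with probability at least $1-\delta$,
\[
\ell(\sh_{\moob})\le\lo+K_2n^{\eps}\Bigl(\sqrt{u\,\lo}+u\Bigr),
\qquad u=\min\left\{\frac{M^2}{\delta^2n},\frac1{\sqrt n}\right\}+\frac1B .
\]
In particular, $\moob$ is asymptotically optimal whenever $M$ grows at most
polynomially and \eqref{eq.intro} holds, for some $\eps>0$, with probability tending
to one.
\end{theorem}

Theorem~\ref{th.oracle} is proved in Section~\ref{sec.proof.oracle}. Its benchmark is
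the smallest loss among the estimators actually computed, on the observed sample and
with the bags actually drawn. The losses need not concentrate around their
expectations.

\subsection{Suboptimality below the threshold}

The polynomial dependence on $M$ in Theorem~\ref{th.oracle} cannot be avoided.

\begin{theorem}\label{th.fail}
Let $n\ge4096$, $M\ge2$, $1\le\mu\le n^{1/4}$ and $0\le R\le\mu^2/(64n)$. There exist a
distribution $P$ and $M$ estimators satisfying \hypBag, with subsampling,
$k=\lfloor n/2\rfloor$ and $B=\infty$, such that $\lo=R^\star=R$ and
\[
\Prob\left(\ell(\sh_{\moob})\ge\frac{\mu^2}{64n}\right)\ge
1-e^{-c(M-1)/\mu}-\frac{256}{\mu^2},
\]
where $c>0$ is an absolute constant.
\end{theorem}

Theorem~\ref{th.fail} is proved in Section~\ref{sec.proof.fail}. The mechanism is a
bagged form of the failure of leave-one-out for the majority rule on balanced samples
\cite{Koh}. Among many estimators, one is likely to have fits that nearly cancel. Its
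loss is then small by accident while its sensitivity to the data remains large, and
its out-of-bag predictions are correlated with the omitted responses.

To compare the two theorems, take $B=\infty$, $M=\lceil n^{\alpha}\rceil$ with
$\alpha>0$, and $\lo$ of order $n^{-\beta}$. Then:
\begin{itemize}
\item if $\beta<\max\{1/2,\,1-2\alpha\}$, out-of-bag selection is always asymptotically
optimal;
\item if $\beta>\max\{1/2,\,1-2\alpha\}$, it can lose a power of $n$ with probability
tending to one (take $\mu=n^{\alpha'}$ with $\alpha'$ slightly below
$\min\{\alpha,1/4\}$).
\end{itemize}

\section{Overpenalization}\label{sec.over}

\subsection{A jackknife penalty}

In this section all estimators use subsampling, with $B=\infty$. Let
$r=\lceil qn\rceil$, assume $r\ge\log_2n$, and let $p$ be the largest power of two with
$p\le r/\log_2n$. For $T\subset[n]$ with $|T|\ge n-r$, let $\sh_{m,T}$ be the average of
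the fits whose bag lies in $T$. Define
\begin{equation}\label{eq.J}
\Jh(m):=\frac1n\sum_{i=1}^n\var_T\bigl(\sh_{m,T}(X_i)\bigr),
\end{equation}
where, in the $i$-th term, $T$ is uniform among the subsets of $[n]\setminus\{i\}$ of
size $n-p$. This is an out-of-bag form of the delete-$p$ jackknife variance \cite{SW},
without rescaling. It also equals the leave-$p$-out criterion minus the leave-one-out
criterion, see \eqref{eq.incr}. We propose
\begin{equation}\label{eq.pen}
\mh_J\in\argmin_{m\in\M_n}\Bigl\{\oob(m)+20\sqrt{v\,\Jh(m)}\Bigr\}
\qquad\text{with}\qquad v:=\frac{\ln(Mn^3)}{p}.
\end{equation}
Note that $v\le2\ln(Mn^3)\log_2(n)/(qn)$. Combining cross-validation with an empirical
measure of stability was suggested in \cite{LY,CG}, and overpenalization by a
square-root deviation term was studied for histogram densities in \cite{SN}.

\subsection{Oracle inequality}

\begin{theorem}\label{th.pen}
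Assume \hypBag, with subsampling and $B=\infty$. An absolute constant $K_3$ exists such
that, whatever $M$, with probability at least $1-4n^{-2}$,
\begin{equation}\label{eq.pen.path}
\ell(\sh_{\mh_J})\le\min_{m\in\M_n}\Bigl\{\ell(\sh_m)
+K_3\sqrt{v\,\bigl(\ell(\sh_m)+\Jh(m)\bigr)}\Bigr\}+K_3v .
\end{equation}
Moreover,
\begin{equation}\label{eq.pen.risk}
\E\bigl[\ell(\sh_{\mh_J})\bigr]\le R^\star+K_3\bigl(\sqrt{vR^\star}+v\bigr).
\end{equation}
\end{theorem}

Theorem~\ref{th.pen} is proved in Section~\ref{sec.proof.oracle}. It shows that $\mh_J$
is asymptotically optimal in risk as soon as $R^\star\gg\ln(Mn)\ln(n)/n$. This covers
every $\beta<1$ for every $\alpha$, as well as collections of superpolynomial size.

\begin{remark}
Unlike $\oob$, the penalty needs additional fits, but polynomially many suffice. The
leave-$j$-out criterion is the expectation, given the data, of
$(Y_i-h(X_i))(Y_i-h'(X_i))$. Here $\Delta$ is a uniform set of size $j$, $i$ is uniform
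in $\Delta$, and $h,h'$ are independent fits on bags avoiding $\Delta$. By Hoeffding's
inequality, $O(n^2\ln(Mn))$ draws per estimator give $\oob$ and $\Jh$ within $1/n$ with
probability $1-n^{-2}$. This changes the criterion in \eqref{eq.pen} by $O(v)$ only.
\end{remark}

\subsection{Lower bounds}

The penalty in \eqref{eq.pen} is $20\sqrt{\ln(Mn^3)}$ times $(\Jh(m)/p)^{1/2}$. With a
small constant in place of this factor, it is no better than no penalty at all. This
is a minimal penalty phenomenon in the spirit of Birg\'e and Massart \cite{BM}.

\begin{proposition}\label{pro.minpen}
Take $q=1/2$. Theorem~\ref{th.fail} remains true for any minimizer of
$\oob(m)+\pen(m)$, as soon as $0\le\pen(m)\le\frac14(\Jh(m)/p)^{1/2}$ for all $m$.
\end{proposition}

The remainder in \eqref{eq.pen.risk} is also optimal up to logarithmic factors, because
it is already needed for choosing among fixed functions. These are bagged estimators
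whose base rule ignores the data. The next statement is a local form of a classical
lower bound for selectors \cite{JRT}, included for completeness.

\begin{proposition}\label{pro.minimax}
Let $4\le M\le e^n$ and $0\le R\le1/4$. There exist $M$ fixed functions and $M$
distributions satisfying \textup{\textbf{(Ab)}} and $R^\star=R$ such that every
selection procedure has, under one of these distributions,
$\E[\ell(\sh_{\mh})]\ge R+\frac14\sqrt{R\ln(M)/n}$.
\end{proposition}

Both propositions are proved in Section~\ref{sec.proof.fail}.

\section{Conclusion: When and how much to overpenalize?}\label{sec.concl}

For regressograms, $n\lo$ is of the order of the noise variance times the dimension of
the oracle model, so it grows with the strength of the signal. We use it as a measure
of the signal-to-noise ratio in general. Up to factors $n^{\eps}$, the answer for
bagged estimators is the following.
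\begin{itemize}
\item[(a)] If $n\lo\gg\min\{M^2,\sqrt n\}$, overpenalization is not needed at first
order. With $B\gg1/\lo$ bags, the out-of-bag error is optimal under any
heteroscedasticity, and it requires no additional fit.
\item[(b)] If $n\lo\ll\min\{M^2,\sqrt n\}$, unbiased risk estimation can lose a power
of $n$. The penalty \eqref{eq.pen} restores optimality in risk, provided
$nR^\star\gg\ln(Mn)\ln n$. For the best estimator, its expectation divided by
$R^\star$ is at most of order $\sqrt{\ln(Mn)\ln(n)/(nR^\star)}$.
\end{itemize}

These statements concern the worst case over base rules. The rules in
Theorem~\ref{th.fail} are built for the purpose, and we do not claim that the same
failure occurs with standard trees. The constants $K_1$ and $K_2$ are not explicit, and
we do not know whether $n^\eps$ can be replaced by a power of $\ln n$. Finding the best
numerical overpenalization factor for a given signal and a given family remains open.

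\section{Proofs}\label{sec.proofs}

\subsection{Notation}

The letter $L$ stands for absolute constants and $C$ for constants depending only on
$(q,\alpha,\eps)$. Both may change from line to line. The inequalities of Hoeffding,
Khintchine, Efron--Stein and Fano, and the bounded differences inequality, are used in
their standard forms \cite{BLM}.

A family $(a_T)$ of vectors of a Hilbert space, indexed by the subsets $T$ of a finite
set with $|T|\ge k$, is called \emph{harmonic of order $k$} if
\[
a_T=\frac1{|T|}\sum_{i\in T}a_{T\setminus i}\qquad\text{whenever }|T|>k .
\]
Equivalently, $a_T$ is the average of $a_S$ over the subsets $S\subset T$ of size $k$.
The values of a $U$-statistic of order $k$ on the subsamples $(Z_i)_{i\in T}$ form such
a family. A family of order $k$ is also of order $k'$ for every $k'\ge k$. We put
$D_ia_T=a_T-a_{T\setminus i}$ and $D_A=\prod_{i\in A}D_i$.

Let $F$ be a square-integrable Hilbert-valued function of independent variables, with
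Hoeffding decomposition $F=\sum_AF^{=A}$ \cite{Hoe}. Let $\E_i$ integrate out the
$i$-th variable. The operators $\nabla_i=\mathrm{Id}-\E_i$ are commuting orthogonal
projections. With $\nabla_A=\prod_{i\in A}\nabla_i$, set
\[
I_j(F):=\sum_{|A|=j}\E\norm{\nabla_AF}^2=\sum_A\binom{|A|}{j}\E\norm{F^{=A}}^2 .
\]
Thus $I_0(F)=\E\norm F^2$, and $\sqrt{I_j}$ is a seminorm.

Throughout, $(f_T)$ denotes a $U$-statistic of order at most $(1-q)n$ whose kernel is a
predictor with values in $[-1,1]$. We write $f=f_{[n]}$ and $f_{-i}=f_{[n]\setminus i}$.
For a target $y$ equal to either $Y$ or $s(X)$, define
\[
G_T(Z):=(f_T(X)-y)^2-(s(X)-y)^2\qquad\text{and}\qquad
\Gamma^y:=\frac1n\sum_{i=1}^nG_{-i}(Z_i).
\]
For both targets,
\begin{equation}\label{eq.G}
PG_T=\ell(f_T),\qquad|G_T|\le4,\qquad|G_T(Z)|\le4|f_T(X)-s(X)| .
\end{equation}
With subsampling and $B=\infty$, the bagged estimator is such a $U$-statistic, whose
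kernel is the fit averaged over the seed and the order of the bag. In that case
$\Gamma^Y=\oob-P_n\gamma(s)$.

\subsection{Probabilistic tools: smoothness of $U$-statistics}

Part (i) of the first lemma is essentially the stability of bagging \cite{SBW,LB}.
Part (ii) extends it to differences of higher order.

\begin{lemma}\label{le.harm}
Let $(a_T)$ be harmonic of order $k$ on a set of $N$ elements.
\begin{itemize}
\item[\textup{(i)}] Let $|T|=t>k$. Let $T'$ and $S$ be uniform subsets of $T$ of sizes
$t'\ge k$ and $k$. Then
\[
\E\norm{a_{T'}-a_T}^2\le\frac{t-t'}{t-k}\,\E\norm{a_S-a_T}^2 .
\]
\item[\textup{(ii)}] Assume all the $a_T$ have norm at most $1$. If $i\ge0$ and
$\rho\ge1$ are integers and $|T|\ge k+i\rho$, then
$\sum_{A\subset T,\,|A|=i}\norm{D_Aa_T}^2\le(N/\rho)^i$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|T|>k$, consider the vector $a'_T=(\un_{i\in T}D_ia_T)_i$. If $|T|=t>k+1$ and
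$i\in T$, then
\[
\frac1t\sum_{l\in T\setminus i}\bigl(a_{T\setminus l}-a_{T\setminus\{i,l\}}\bigr)
=\frac1t\bigl(ta_T-a_{T\setminus i}-(t-1)a_{T\setminus i}\bigr)=D_ia_T .
\]
Hence $(a'_T)$ is harmonic of order $k+1$.

(i) Delete elements one at a time at random, which gives
$T=T_t\supset\dots\supset T_k$. Both $a_{T_l}$ and $a'_{T_l}$ are martingales as $l$
decreases. Therefore $\E\norm{a_{T_{l-1}}-a_{T_l}}^2=\E\norm{a'_{T_l}}^2/l$ increases as
$l$ decreases. The first $t-t'$ of these $t-k$ orthogonal increments thus carry at most
a fraction $(t-t')/(t-k)$ of the total.

(ii) By (i) with $t'=t-1$, we have $\norm{a'_T}^2\le N/\rho$ for $|T|\ge k+\rho$. So
$\sqrt{\rho/N}\,a'$ is harmonic of order $k+\rho$ with norm at most $1$. Repeat this
$i$ times. Each $D_Aa_T$ with $|A|=i$ is a coordinate of the $i$-th iterate of
$a\mapsto a'$.
\end{proof}

\begin{lemma}\label{le.prod}
Let $F$ be a product of $\kappa$ real $U$-statistics of $N$ independent variables, each
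of order at most $N-a$ with a kernel bounded by $1$. If $j\ge1$ and $a\ge2j$, then
$I_j(F)\le(4j\kappa^2N/a)^j$.
\end{lemma}

\begin{proof}
Let $F_T=F^1_T\cdots F^\kappa_T$ be the product computed on the subsample $T$, and
$\Lambda=4jN/a$. Lemma~\ref{le.harm}(ii) with $\rho=\lfloor a/(2j)\rfloor$ gives
\begin{equation}\label{eq.factor}
\sum_{A\subset T,\,|A|=i}(D_AF^l_T)^2\le\Lambda^i\qquad
\text{for }0\le i\le j\text{ and }|T|\ge N-j .
\end{equation}
The discrete Leibniz rule reads
\[
D_AF_{[N]}=\sum_{A_1\sqcup\dots\sqcup A_\kappa=A}\ \prod_{l=1}^\kappa
D_{A_l}F^l_{[N]\setminus(A_1\cup\dots\cup A_{l-1})},
\]
and has $\kappa^j$ terms when $|A|=j$. Apply the Cauchy--Schwarz inequality and sum over
$A$. For fixed sizes $|A_1|,\dots,|A_\kappa|$, use \eqref{eq.factor} to sum over
$A_\kappa$, then over $A_{\kappa-1}$, and so on. This gives at most $\Lambda^j$, and
there are at most $\kappa^j$ choices of sizes. So
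$\sum_{|A|=j}(D_AF_{[N]})^2\le\kappa^{2j}\Lambda^j$. Finally
$\nabla_AF=\nabla_AD_AF_{[N]}$, because every term of $D_AF_{[N]}$ other than $F$ omits
a variable of $A$. Since $\nabla_A$ is a contraction, the result follows.
\end{proof}

The next lemma combines the usual variance computation for leave-one-out sums
\cite{KKV,BBJM} with an interpolation inequality. Let $Z_{-i}$ be the sample without
$Z_i$.

\begin{lemma}\label{le.loo}
Let $F$ be a bounded symmetric function of $n-1$ observations, with values in the
centered functions of $L^2(P)$. For every $j\ge1$,
\[
\E\Bigl(\sum_{i=1}^nF(Z_{-i})(Z_i)\Bigr)^2\le
2jn\,I_0(F)^{1-1/j}\bigl(I_0(F)+I_j(F)\bigr)^{1/j}.
\]
\end{lemma}

\begin{proof}
Let $F_i=F(Z_{-i})(Z_i)$. Since $F_i=\nabla_iF_i$, we have for $i\ne l$
\[
\E[F_iF_l]=\E[\nabla_lF_i\,\nabla_iF_l]\le\tfrac12\E(\nabla_lF_i)^2
+\tfrac12\E(\nabla_iF_l)^2 .
\]
So the left-hand side in the lemma is at most
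$n(I_0(F)+I_1(F))=n\sum_A(1+|A|)\E\norm{F^{=A}}^2$. Conclude by H\"older's inequality
and $(1+|A|)^j\le(2j)^j\bigl(1+\binom{|A|}j\bigr)$.
\end{proof}

We also need the following theorem of Kane, which gives the exponent conjectured by
Gotsman and Linial.

\begin{proposition}[Main theorem of \cite{Kane}]\label{pro.kane}
For every $j\ge1$, a constant $L_j$ exists such that the following holds. Let $d\ge2$,
let $Q$ be a real polynomial of degree at most $j$ on $\{0,1\}^d$, and let $\omega$ be
uniform on $\{0,1\}^d$. If $\omega^{\oplus b}$ denotes $\omega$ with its $b$-th
coordinate flipped, then
\[
\sum_{b=1}^d\Prob\bigl(\un_{Q(\omega)\le0}\ne\un_{Q(\omega^{\oplus b})\le0}\bigr)
\le L_j\sqrt d\,(\ln2d)^{L_j}.
\]
\end{proposition}

\subsection{Probabilistic tools: concentration inequalities}

For $\Delta\subset[n]$, let $P_\Delta$ be the empirical distribution of
$(Z_i)_{i\in\Delta}$. We write $\E_{|\Delta|=j}$ for the average over all sets of size
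$j$. Averaging hold-out bounds over splits is classical \cite{VDL}.

\begin{lemma}\label{le.holdout}
Let $\lambda\in\R$. For each $\Delta$ of size $j$, let $g_\Delta$ be a bounded function
built from the observations outside $\Delta$, with
$|\lambda(g_\Delta-Pg_\Delta)|\le1$. Then
\[
\E\exp\Bigl(\lambda j\,\E_{|\Delta|=j}\bigl[(P_\Delta-P)g_\Delta
-\lambda Pg_\Delta^2\bigr]\Bigr)\le1 .
\]
\end{lemma}

\begin{proof}
By Jensen's inequality it is enough to treat one set $\Delta$. Condition on the
observations outside $\Delta$ and use $e^w\le1+w+w^2$ for $|w|\le1$.
\end{proof}

\begin{proposition}\label{pro.conc}
Let $r$ and $p$ be as in Section~\ref{sec.over}, and define $\Jh$ from $(f_T)$ by
\eqref{eq.J}. Let $\tau\ge1$ and $v=\tau/p$. For each target $y$, with probability at
least $1-4ne^{-\tau}$,
\begin{equation}\label{eq.conc}
|\Gamma^y-\ell(f)|\le13\sqrt{v\,\ell(f)}+19\sqrt{v\Jh}+61v .
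\end{equation}
Moreover, $\E[\Jh]\le\E[\ell(f)]+2/n$.
\end{proposition}

\begin{proof}
Regard $(f_T)$ as having order $n-r$. For $1\le j\le r$, put
\[
\Gamma(j)=\E_{|\Delta|=j}P_\Delta G_{\Delta^c}\qquad\text{and}\qquad
J(j)=\E_{|\Delta|=j}\norm{f_{\Delta^c}-f}^2 .
\]
Then $\Gamma(1)=\Gamma^y$ and $\E_{|\Delta|=j}\ell(f_{\Delta^c})=\ell(f)+J(j)$. By
Lemma~\ref{le.harm}(i), $J(1)\le1/r\le v$.

Let $|\Delta|=j\le j'$ and let $V_\Delta(x)$ be the variance of $f_T(x)$ when $T$ is a
uniform subset of $\Delta^c$ of size $n-j'$. Since $f_T$ has mean $f_{\Delta^c}$, the
mean of $G_T$ is $G_{\Delta^c}+V_\Delta$. Moreover, if $\Delta$ is uniform, then given
$T$ it is a uniform subset of $T^c$. Hence
\begin{equation}\label{eq.incr}
\Gamma(j')-\Gamma(j)=\E_{|\Delta|=j}P_\Delta V_\Delta\qquad\text{and}\qquad
J(j')-J(j)=\E_{|\Delta|=j}PV_\Delta .
\end{equation}
In particular $\Jh=\Gamma(p)-\Gamma(1)$.

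Fix $\eta\in(0,1]$ and put $W=\ell(f)+J(p)\le5$. Apply Lemma~\ref{le.holdout} to
$G_{\Delta^c}$, with $j=p$ and $\lambda=\pm\eta/16$. By \eqref{eq.G}, with probability
at least $1-2e^{-\tau}$,
\begin{equation}\label{eq.top}
|\Gamma(p)-W|\le\eta W+16v/\eta .
\end{equation}

We now pass from $p$ to $1$ through dyadic scales. Let $j\in\{1,2,4,\dots,p/2\}$ and
$j'=2j$. Lemma~\ref{le.harm}(i) gives $0\le V_\Delta\le j/(r-j)\le2j/r$. So
Lemma~\ref{le.holdout} applies to $V_\Delta$ with $\lambda=\pm\eta r/(2j)$, and
$|\lambda|PV_\Delta^2\le\eta PV_\Delta$. By \eqref{eq.incr}, the variables
\[
\Theta_j^{\pm}=\pm\bigl[\Gamma(2j)-\Gamma(j)-J(2j)+J(j)\bigr]-\eta\,[J(2j)-J(j)]
\]
satisfy $\E\exp(\eta r\Theta_j^\pm/2)\le1$. There are $\nu=\log_2p\le r/p$ scales. By
convexity, $\E\exp\bigl(\frac{\eta r}{2\nu}\sum_j\Theta_j^\pm\bigr)\le1$. The sums
telescope, so with probability at least $1-2e^{-\tau}$,
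\begin{equation}\label{eq.tel}
|\Jh-J(p)+J(1)|\le\eta J(p)+2v/\eta .
\end{equation}
(This is trivial if $p=1$.)

Assume that \eqref{eq.top} and \eqref{eq.tel} hold for the $n$ values
$\eta=1,\frac12,\dots,2^{-(n-1)}$. For each of them,
$|\Gamma^y-\ell(f)|\le2\eta W+18v/\eta+v$. Choose $\eta$ within a factor $\sqrt2$ of
$3\sqrt{v/W}\ge n^{-1/2}$, or $\eta=1$ if that number exceeds $1$. This gives
$|\Gamma^y-\ell(f)|\le13\sqrt{vW}+19v$. By \eqref{eq.tel} with $\eta=1/2$, we also have
$J(p)\le2\Jh+10v$, and \eqref{eq.conc} follows.

For the last assertion, let $w(j)=\E\norm{f_{[n-j]}-\E f}^2$ for $0\le j\le r$.
Hoeffding's variance formula \cite{Hoe} gives $w(j)=\sum_{d=1}^{n-r}c_d/\binom{n-j}d$,
where the $c_d\ge0$ do not depend on $j$. Each term is log-convex in $j$, since its
successive ratios $(n-j)/(n-j-d)$ increase. So $w$ is log-convex. As $w(r)\le1$ and
$n^{p/r}\le2$,
\[
w(p)\le w(0)^{1-p/r}\le2\max\{w(0),1/n\}.
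\]
By \eqref{eq.incr}, $\E[\Jh]\le\E[J(p)]=w(p)-w(0)\le w(0)+2/n\le\E[\ell(f)]+2/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.dev}}\label{sec.proof.dev}

The core of the proof is the next proposition. In contrast with \eqref{eq.conc}, it
contains no stability term.

\begin{proposition}\label{pro.core}
Let $\eps\in(0,1/8)$ and $\delta\in(0,1]$. With probability at least $1-\delta$, for
both targets,
\[
|\Gamma^y-\ell(f)|\le Cn^{6\eps}\left(\sqrt{\frac{\ell(f)}{\delta^2n}}
+\frac1{\delta^2n}\right).
\]
\end{proposition}

We would like to apply Lemma~\ref{le.loo} on the event that the loss is at most $t$.
The indicator of this event is too sensitive to individual observations, so it must be
smoothed. The steps are the following:
\begin{itemize}
\item When a fraction $n^{-\eps}$ of the sample is redrawn, the loss is almost a
polynomial of bounded degree (Claim~\ref{cl.poly}).
\item Therefore its level sets are stable under such redrawing (Claim~\ref{cl.noise}).
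\item They can be replaced by smooth cutoffs that are negligible where the loss is
large (Claim~\ref{cl.cut}).
\item With a cutoff inserted, the leave-one-out sum has a small variance
(Claim~\ref{cl.var}).
\item Removing the cutoff proves Proposition~\ref{pro.core}. It then remains to treat
the bootstrap (Claim~\ref{cl.boot}) and finite $B$.
\end{itemize}

Since $|\Gamma^y-\ell(f)|\le8$, we may assume $n\ge C$. Put
\[
N=n-1,\qquad N_0=Nn^{-\eps},\qquad j=\lceil8/\eps\rceil,\qquad
c_0=\frac1{j2^{j+1}},\qquad\kappa=\Bigl\lceil\frac{4\ln n}{c_0}\Bigr\rceil .
\]
For $z=(Z_1,\dots,Z_N)$, let $G(z)=G_{[N]}\in L^2(P)$ and $H(z)=PG(z)=\ell(f_{[N]})$.
Both are symmetric in $z$. At each fixed test point,
\begin{equation}\label{eq.Gprod}
G(z)=4\Bigl(\frac{f_{[N]}(X)-y}{2}\Bigr)^2-(s(X)-y)^2,
\end{equation}
where $(f_{[N]}(X)-y)/2$ is a $U$-statistic with a kernel bounded by $1$.

Let $z'$ be an independent copy of $z$. For $\Delta\subset[N]$, let $z^\Delta$ be
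obtained from $z$ by taking the coordinates in $\Delta$ from $z'$. It has the same
distribution as $z$. Given disjoint blocks $\Delta_1,\dots,\Delta_d$ and
$\omega\in\{0,1\}^d$, write $z^\omega=z^\Delta$ for
$\Delta=\bigcup_{b:\,\omega_b=1}\Delta_b$.

\begin{claim}\label{cl.poly}
For every $U\subset[N]$ with $|U|\le N_0$, a function $H_U$ exists such that
$\E(H-H_U)^2\le Cn^{-8}$ and, for all disjoint blocks contained in $U$, the map
$\omega\mapsto H_U(z^\omega)$ is a polynomial of degree less than $j$.
\end{claim}

\begin{proof}
Take $H_U=\sum_{A:\,|A\cap U|<j}H^{=A}$. Each term depends on fewer than $j$ blocks,
which proves the second assertion. By \eqref{eq.Gprod}, Lemma~\ref{le.prod} with
$a=\lceil qn\rceil-1$, and integration over the test point, $I_j(H)\le C$. By symmetry
of $H$,
\[
\E(H-H_U)^2\le\sum_{A\subset U,\,|A|=j}\E(\nabla_AH)^2
\le\Bigl(\frac{|U|}N\Bigr)^jI_j(H)\le Cn^{-8}.\qedhere
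\]
\end{proof}

For each integer $l\ge0$, choose $t_l\in[2^l/n,2^{l+1}/n)$ such that
$\Prob(|H-t_l|\le n^{-3})\le1/n$. This is possible because the interval contains $n$
points at mutual distances at least $n^{-2}$. In
Claims~\ref{cl.noise}--\ref{cl.var}, $t$ is one of the $t_l$ and
$\iota(z):=\un_{H(z)\le t}$.

\begin{claim}\label{cl.noise}
For every nonempty $\Delta\subset[N]$,
$\ \Prob\bigl(\iota(z)\ne\iota(z^\Delta)\bigr)\le Cn^\eps\sqrt{|\Delta|/n}$.
\end{claim}

\begin{proof}
We use the reduction from noise sensitivity to average sensitivity by blocks
\cite{Per,DRST}. Let $d=\lfloor N_0/|\Delta|\rfloor$. If $d<2$ the bound is trivial.
Otherwise take $d$ disjoint blocks of size $|\Delta|$, with union $U$, and let
$\iota_U=\un_{H_U\le t}$. By Claim~\ref{cl.poly} and the choice of $t$,
\[
\Prob(\iota\ne\iota_U)\le\Prob(|H-H_U|>n^{-3})+\Prob(|H-t|\le n^{-3})\le C/n .
\]
Let $\omega$ and $b\in[d]$ be uniform. By symmetry, the pair
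$(\iota(z^\omega),\iota(z^{\omega^{\oplus b}}))$ has the distribution of
$(\iota(z),\iota(z^\Delta))$. Apply Proposition~\ref{pro.kane} to
$\omega\mapsto H_U(z^\omega)-t$, conditionally on $(z,z')$. We get
\[
\Prob\bigl(\iota(z)\ne\iota(z^\Delta)\bigr)\le C(\ln n)^Cd^{-1/2}+C/n ,
\]
and $d^{-1/2}\le2n^{\eps/2}\sqrt{|\Delta|/n}$.
\end{proof}

For an integer $a$ with $2j\le a\le N_0/j$, define
\[
\varphi_a(z):=\frac1j\sum_{i=1}^j\E_{|\Delta|=ia}\,\E\bigl[\iota(z^\Delta)\mid z\bigr]
\qquad\text{and}\qquad\psi_a:=\varphi_a^{\,\kappa},
\]
where $\Delta$ ranges over subsets of $[N]$. The $i$-th term is a $U$-statistic of
order $N-ia$. So $\varphi_a$ is a $U$-statistic of order $N-a$ with a kernel in
$[0,1]$.

\begin{claim}\label{cl.cut}
We have $\E|\varphi_a-\iota|\le Cn^\eps\sqrt{a/n}$ and
$\E\bigl[\psi_a\,(H-2^jt)_+\bigr]\le Cn^{-4}$.
\end{claim}

\begin{proof}
The first bound follows from Claim~\ref{cl.noise}. For the second we recover $H(z)$
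from neighbouring values, as in the self-correction of polynomials \cite{AKKLR}. Draw
$j$ disjoint blocks of size $a$ uniformly at random, and put
\[
\Xi=\sum_{\omega\in\{0,1\}^j}(-1)^{|\omega|}H(z^\omega).
\]
This alternating sum vanishes for polynomials of degree less than $j$. Hence
$\E|\Xi|\le Cn^{-4}$ by Claim~\ref{cl.poly}.

Suppose that $\varphi_a(z)\ge1-c_0$. For $\omega\ne0$, the set redrawn in $z^\omega$ is
uniform of size $|\omega|a$. Therefore
$\Prob(H(z^\omega)>t\mid z)\le jc_0=2^{-j-1}$. With conditional probability at least
$1/2$, we thus have $0\le H(z^\omega)\le t$ for all $\omega\ne0$, and then
$H(z)\le2^jt+|\Xi|$. It follows that $(H(z)-2^jt)_+\le2\E[\,|\Xi|\mid z]$.

If instead $\varphi_a(z)<1-c_0$, then $\psi_a(z)\le n^{-4}$, while $H\le4$. Taking
expectations proves the claim.
\end{proof}

Put $H_i=\ell(f_{-i})$ and $\overline G_i=G_{-i}(Z_i)-H_i$.

\begin{claim}\label{cl.var}
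The sum $S=\sum_{i=1}^n\psi_a(Z_{-i})\overline G_i$ satisfies
$\E[S^2]\le Cn^{1+2\eps}\,t\sqrt{n/a}$.
\end{claim}

\begin{proof}
Let $a_h=2^ha$ for $0\le h\le h^*$, where $h^*$ is the largest integer with
$a_{h^*}\le N_0/j$. Write $\psi_a=\sum_h\zeta_h$, with
$\zeta_h=\psi_{a_h}-\psi_{a_{h+1}}$ for $h<h^*$ and $\zeta_{h^*}=\psi_{a_{h^*}}$. Then
$|\zeta_h|\le1$ and
\[
\E|\zeta_h|\le C\kappa n^\eps\sqrt{a_h/n}.
\]
For $h<h^*$ this follows from Claim~\ref{cl.cut} and
$|\psi_a-\iota|\le\kappa|\varphi_a-\iota|$. For $h=h^*$ it holds because
$a_{h^*}>N_0/(2j)$.

Let $F_h=\zeta_h\,(G-H)$. By \eqref{eq.G} and the second part of Claim~\ref{cl.cut},
\[
I_0(F_h)\le16\,\E[|\zeta_h|H]\le Ct\,\E|\zeta_h|+Cn^{-4}\le CV_h,
\qquad V_h:=\kappa n^\eps t\sqrt{a_h/n}\ge n^{-2}.
\]
By \eqref{eq.Gprod}, at each test point $\zeta_hG$ is a combination, with bounded
coefficients, of at most four products of at most $\kappa+2$ $U$-statistics. All of
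these have order at most $N-a_h$ and kernels bounded by $1$. Centering is a contraction
of $L^2(P)$, so Lemma~\ref{le.prod} gives $I_0(F_h)+I_j(F_h)\le C(\kappa^2n/a_h)^j$. By
Lemma~\ref{le.loo},
\[
\E\Bigl(\sum_i\zeta_h(Z_{-i})\overline G_i\Bigr)^2
\le Cn\,V_h\,n^{2/j}\,\frac{\kappa^2n}{a_h}\le Cn^{1+2\eps}\,t\sqrt{n/a_h},
\]
because $2/j\le\eps/4$ and $\kappa\le C\ln n$. The square roots of these bounds decrease
geometrically in $h$, and Minkowski's inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro.core}]
Take $a=\lfloor\delta^2n^{1-4\eps}\rfloor$ and $\theta=n^{3\eps}/\delta$. If $a<2j$, then
$\delta^2n\le Cn^{4\eps}$ and there is nothing to prove. So assume $a\ge2j$. Since
$n\ge C$, we also have $a\le N_0/j$. Write $\varphi_i$, $\psi_i$, $\iota_i$ for the
values of $\varphi_a$, $\psi_a$, $\iota$ at $Z_{-i}$. For each threshold $t$ and each
target, Claims~\ref{cl.cut} and~\ref{cl.var} and Markov's inequality show that
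\begin{equation}\label{eq.good}
|S|\le\theta\sqrt{nt}\qquad\text{and}\qquad
\frac1n\sum_i|\varphi_i-\iota_i|\le\frac1{4\kappa}
\end{equation}
except with probability $C\kappa\delta n^{-\eps}$. At most $C\ln n$ indices $l$ satisfy
$2^l/n\le32\kappa$. Hence, with probability at least $1-\delta$, \eqref{eq.good} holds
for all the corresponding thresholds and both targets. We work on this event.

Let $\overline H=n^{-1}\sum_iH_i\le4$. By Lemma~\ref{le.harm}(i),
$0\le\overline H-\ell(f)\le1/(qn)$. Take $t=t_l$, where $l\ge0$ is the smallest integer
with $2^l/n\ge4\kappa\overline H$. Then
\begin{equation}\label{eq.t}
4\kappa\overline H\le t\le C\kappa\,(\ell(f)+1/n).
\end{equation}
At most a fraction $1/(4\kappa)$ of the indices $i$ have $H_i>t$. By \eqref{eq.good},
the mean $\overline\varphi$ of the $\varphi_i$ is therefore at least $1-1/(2\kappa)$, so
$\overline\psi:=\overline\varphi^{\,\kappa}\ge1/2$. The $\varphi_i$ are the
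leave-one-out values of a $U$-statistic of order $N-a$. Lemma~\ref{le.harm}(i) gives
\[
\sum_i(\psi_i-\overline\psi)^2\le\kappa^2\sum_i(\varphi_i-\overline\varphi)^2
\le\kappa^2n/a\le C\theta^2 .
\]
By the Cauchy--Schwarz inequality, for all real numbers $g_1,\dots,g_n$,
\begin{equation}\label{eq.remove}
\Bigl|\sum_ig_i\Bigr|\le2\Bigl|\sum_i\psi_ig_i\Bigr|
+C\theta\Bigl(\sum_ig_i^2\Bigr)^{1/2}.
\end{equation}

First take $g_i=(f_{-i}-s)^2(X_i)\in[0,4]$, and let $Q=\sum_ig_i$. For the target
$s(X)$ we have $g_i=H_i+\overline G_i$, so
$\sum_i\psi_ig_i\le nt+\theta\sqrt{nt}$. Then \eqref{eq.remove} gives
$Q\le2nt+2\theta\sqrt{nt}+C\theta\sqrt Q$, that is, $Q\le C(nt+\theta^2)$.

Next take $g_i=\overline G_i$, for either target. By \eqref{eq.G},
$\sum_i\overline G_i^2\le32Q+8nt$. So \eqref{eq.remove} gives
\[
n\,|\Gamma^y-\overline H|=\Bigl|\sum_i\overline G_i\Bigr|
\le C\bigl(\theta\sqrt{nt}+\theta^2\bigr).
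\]
The proposition follows from \eqref{eq.t}.
\end{proof}

Let $\sh_\infty$ and $\sh_\infty^{(-i)}$ be the versions of $\sh$ and $\sh^{(-i)}$ with
$B=\infty$. Decreasing $q$ if necessary, assume $q\le1/8$.

\begin{claim}\label{cl.boot}
A $U$-statistic $(f_T)$ of order at most $(1-q)n$, with a kernel bounded by $1$, exists
such that $|\sh_\infty-f|\le L/\sqrt n$ and $|\sh_\infty^{(-i)}-f_{-i}|\le e^{-n/32}$
everywhere, for all $i$.
\end{claim}

\begin{proof}
For subsampling both differences can be taken equal to zero. For the bootstrap, let $K$
be the number of distinct indices in a bag, and $\pi_d=\Prob(K=d)$. Let $U^d$ be the
$U$-statistic of order $d$ whose kernel is the mean fit given the set of distinct
indices. Given $K$, this set is uniform. Hence
\[
\sh_\infty=\sum_d\pi_dU^d_{[n]}\qquad\text{and}\qquad
\sh_\infty^{(-i)}=\sum_{d<n}\pi'_dU^d_{[n]\setminus i},\qquad\text{where }
\pi'_d=\pi_d\frac{n-d}{n-\E K}.
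\]
We have $n-\E K=n(1-1/n)^k\ge n/4$. Changing one draw changes $K$ by at most $1$, so
$\var(K)\le n/4$ and $\Prob(K>7n/8)\le e^{-n/32}$. It follows that
$\sum_d|\pi_d-\pi'_d|\le2/\sqrt n$ and $\sum_{d>7n/8}\pi'_d\le e^{-n/32}$. Take
$f_T=\sum_{d\le7n/8}\pi'_dU^d_T$.
\end{proof}

We can now prove Theorem~\ref{th.dev}. Since $\eps$ is arbitrary, it suffices to obtain
\eqref{eq.dev} with $n^{3\eps}$ in place of $n^\eps$, for small $\eps$. We may assume
$n\ge C$ and $B\ge C\ln n$, as \eqref{eq.dev} is otherwise trivial. Note that
$u\ge1/n+1/B$. Below, an event is called \emph{likely} if its probability is at least
$1-\delta/4$, and four likely events are used.

Let $f$ be given by Claim~\ref{cl.boot}. It is likely that, for both targets,
\begin{equation}\label{eq.inf}
|\Gamma^y-\ell(f)|\le Cn^\eps\bigl(\sqrt{u\,\ell(f)}+u\bigr).
\end{equation}
Indeed, if $\delta^2n\ge\sqrt n$ this is Proposition~\ref{pro.core} with $\eps/6$.
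Otherwise $u\ge n^{-1/2}$, and Proposition~\ref{pro.conc} with $\tau=C\ln n$ bounds the
left-hand side by $C\ln(n)/\sqrt n$, since $\Jh\le1$.

It remains to control the effect of a finite $B$. (If $B=\infty$, the errors $d_i$
below vanish.) Let $o_{ib}$ be the indicator that $i$ is not in bag $b$, and
$\pi=\E[o_{ib}]\ge q$. Put
\[
g_i=\sh_\infty^{(-i)}(X_i),\qquad d_i=\sh^{(-i)}(X_i)-g_i,\qquad
N_i=\sum_bo_{ib},\qquad E_i=\sum_bo_{ib}\bigl(h_b(X_i)-g_i\bigr).
\]
By Claim~\ref{cl.boot}, up to an error $Le^{-n/32}$,
\begin{equation}\label{eq.MC}
\oob-P_n\gamma(s)=\Gamma^Y+\frac1n\sum_id_i^2
+\frac2n\sum_id_i\bigl(g_i-s(X_i)\bigr)-\frac2n\sum_id_i\xi_i .
\end{equation}
By Hoeffding's inequality given the data, it is likely that $|E_i|$ and $|N_i-\pi B|$
are at most $C\sqrt{B\ln n}$ for all $i$. Then $N_i\ge\pi B/2$, $d_i=E_i/N_i$, and
\[
|d_i|\le C\sqrt{\frac{\ln n}B},\qquad
\Bigl|d_i-\frac{E_i}{\pi B}\Bigr|\le\frac{C\ln n}B .
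\]
The first sum in \eqref{eq.MC} thus contributes at most $Cu\ln n$. By \eqref{eq.inf} for
the target $s(X)$, we have $n^{-1}\sum_i(g_i-s(X_i))^2\le Cn^\eps(\ell(f)+u)$. So the
second sum contributes at most $Cn^\eps(\sqrt{u\,\ell(f)}+u)$.

Up to $Cu\ln n$, the last term of \eqref{eq.MC} equals $-2(\pi B)^{-1}\sum_b\Xi_b$, where
\[
\Xi_b=\Xi'_b-\E[\Xi'_b\mid Z_1,\dots,Z_n]-\frac1n\sum_i(o_{ib}-\pi)\xi_ig_i
\qquad\text{and}\qquad\Xi'_b=\frac1n\sum_io_{ib}\,\xi_ih_b(X_i).
\]
Given the bag, the seed and the in-bag observations, $\Xi'_b$ is a sum of independent
centered terms bounded by $2/n$. Given the data, the last sum in $\Xi_b$ is sub-Gaussian
with variance factor $L/n$. This follows from Hoeffding's inequality for sampling
without replacement, or from bounded differences for the bootstrap. Hence
$\norm{\Xi_b}_{L^\nu}\le L\sqrt{\nu/n}$ for all $\nu\ge2$. Given the data, the $\Xi_b$
are independent and centered. Symmetrization and the inequalities of Khintchine and
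Minkowski then give $\norm{\sum_b\Xi_b}_{L^\nu}\le L\nu\sqrt{B/n}$. Taking
$\nu=C\ln n$, it is likely that
\[
\frac1B\Bigl|\sum_b\Xi_b\Bigr|\le\frac{C\ln n}{\sqrt{nB}}\le Cu\ln n .
\]
We have shown that
$|\oob-P_n\gamma(s)-\ell(f)|\le Cn^\eps(\sqrt{u\,\ell(f)}+u)$.

Finally, given the data, $\norm{\sh-\sh_\infty}$ has mean at most $B^{-1/2}$ and
differences bounded by $2/B$. With Claim~\ref{cl.boot}, it is therefore likely that
$|\sqrt{\ell(\sh)}-\sqrt{\ell(f)}|\le\norm{\sh-f}\le C\sqrt{u\ln n}$. So $\ell(f)$ can be
replaced by $\ell(\sh)$, which ends the proof. \qed

\subsection{Proof of Theorems~\ref{th.oracle} and~\ref{th.pen}}\label{sec.proof.oracle}

For $a,b,c\ge0$, completing the squares shows that
\begin{equation}\label{eq.elem}
a\le b+c(\sqrt a+\sqrt b)+2c^2\qquad\text{implies}\qquad\sqrt a\le\sqrt b+2c .
\end{equation}

For Theorem~\ref{th.oracle}, apply Theorem~\ref{th.dev} to each $m$, with $\delta/M$ and
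$\eps/2$, assuming $K_1\ge1$. On the intersection of the $M$ events, the definition of
$\moob$ gives the premise of \eqref{eq.elem} with $a=\ell(\sh_{\moob})$, $b=\lo$ and
$c=K_1n^{\eps/2}\sqrt u$. This proves the oracle inequality. Asymptotic optimality
follows by applying it with $\delta$ fixed and with an exponent equal to one third of
the exponent in \eqref{eq.intro}.

For Theorem~\ref{th.pen}, apply Proposition~\ref{pro.conc} to each $m$, with
$\tau=\ln(Mn^3)$ and the target $Y$. Let $a=\ell(\sh_{\mh_J})$. The penalty of $\mh_J$
absorbs the term $19(v\Jh(\mh_J))^{1/2}$ in \eqref{eq.conc}. So, with probability at
least $1-4n^{-2}$, for all $m$,
\[
a-13\sqrt{va}-61v\le\ell(\sh_m)+13\sqrt{v\,\ell(\sh_m)}+39\sqrt{v\Jh(m)}+61v .
\]
Now \eqref{eq.elem}, with $b=\ell(\sh_m)+39(v\Jh(m))^{1/2}$ and $c=13\sqrt v$, yields
\eqref{eq.pen.path}. For \eqref{eq.pen.risk}, take $m$ attaining $R^\star$ and use
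Jensen's inequality with $\E[\Jh(m)]\le R^\star+2/n$ and $1/n\le v$. The complementary
event contributes at most $16n^{-2}$. \qed

\subsection{Proof of the lower bounds}\label{sec.proof.fail}

\begin{proof}[Proof of Theorem~\ref{th.fail} and Proposition~\ref{pro.minpen}]
Let $X=(X^1,\dots,X^{M-1})$, where $X^1,\dots,X^{M-1}$ and $Y$ are independent uniform
signs. Thus $s=0$. Put
\[
a=\frac{\mu^2}{8n},\qquad b=\sqrt{a/8},\qquad\omega=\frac{\sqrt n}{8\mu}\ge1 ,
\]
and let $\chi(w)$ be $aw$ clipped to $[-1/2,1/2]$. Estimator $0$ is the constant
$\sqrt R\le b$. For $1\le m<M$, the fit on a bag $S$ is
\[
x\mapsto b-x^m\,\chi\Bigl(\sum_{i\in S}Y_iX_i^m\Bigr).
\]
Since $X^m$ is centered, $\ell(\sh_m)\ge b^2=\mu^2/(64n)$ for every $m\ge1$. So
$\lo=R^\star=R$, and it is enough to show that estimator $0$ is not selected.

The sums $\sum_{i\le n}Y_iX_i^m$ are independent sums of $n$ uniform signs. Each lies in
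$[-\omega,\omega]$ with probability at least $c/\mu$. Also, the mean $\overline Y$ of
the responses satisfies $\Prob(|\overline Y|>b/2)\le256/\mu^2$. Hence, with the
probability announced, $|\overline Y|\le b/2$ and some $m\ge1$ satisfies
$|w|\le\omega$, where $W_i=Y_iX_i^m$ and $w=\sum_iW_i$. Fix such an $m$.

Consider a population of $n-1$ signs with sum $w'$, and let $F(w')$ be the mean of $\chi$
at the sum of $k$ of them, drawn without replacement. Then
$\sh_m^{(-i)}(X_i)=b-X_i^mF(w-W_i)$. Changing one sign of the population shows that
\[
F(w'+1)-F(w'-1)=\frac k{n-1}\,\E\bigl[\chi(W'+1)-\chi(W'-1)\bigr]\in[0,2a],
\]
where $W'$ is the sum of $k-1$ signs drawn from $n-2$ signs with sum $w'$. As $F$ is odd,
$|F(w\pm1)|\le a(\omega+1)\le2a\omega$. For $w'=w$ we have $\E[W'^2]\le w^2+k\le n$, so
$|W'|\le2\sqrt n$ with probability at least $3/4$. Since $\chi$ is linear on
$[-4\sqrt n,4\sqrt n]$ and $k/(n-1)\ge1/2$, we get $F(w+1)-F(w-1)\ge3a/4$. Therefore
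\begin{align*}
\frac2n\sum_iW_iF(w-W_i)
&=-\bigl[F(w+1)-F(w-1)\bigr]+\frac wn\bigl[F(w+1)+F(w-1)\bigr]
\le-\frac{3a}4+\frac a{16},\\
\frac1n\sum_i\sh_m^{(-i)}(X_i)^2&\le2b^2+8a^2\omega^2=\frac a4+\frac a{64}.
\end{align*}
Expanding the square gives $\oob(m)\le1-2b\overline Y-27a/64$, whereas
$\oob(0)=1-2\sqrt R\,\overline Y+R$.

Over the bags avoiding $i$, the fit at $X_i$ has variance at most $a^2k$. Here
$r=n-k\ge k$, so Lemma~\ref{le.harm}(i) gives
$\Jh(m)\le\frac{p-1}{r-1}a^2k\le pa^2$. Any penalty as in
Proposition~\ref{pro.minpen}, including the zero penalty, thus has $\pen(m)\le a/4$.
Finally,
\[
\oob(m)+\pen(m)-\oob(0)\le2b|\overline Y|-\frac{11a}{64}\le\frac a8-\frac{11a}{64}<0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro.minimax}]
Let $X$ be uniform on $\{-1,1\}^M$ and $\zeta=\frac12\sqrt{\ln(M)/n}$. Under $P_m$, let
$Y$ be a sign with $\E[Y\mid X]=\zeta X^m$. Take $\sh_m(x)=(\sqrt R+\zeta)x^m$. Under
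$P_m$, this function has loss $R$, and all the others have loss at least
$R+2\zeta\sqrt R$. The Kullback--Leibler divergence of $P_m$ from the distribution with
$\zeta=0$ is at most $\zeta^2$. By Fano's inequality, for some $m$, the probability
under $P_m$ that $\mh\ne m$ is at least $1-(n\zeta^2+\ln2)/\ln M\ge1/4$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKKLR} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron. Testing
Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{And} D. W. K. Andrews. Asymptotic optimality of generalized $C_L$,
cross-validation, and generalized cross-validation in regression with heteroskedastic
errors. \emph{J. Econometrics} 47, 1991.
\bibitem{Arl:shape} S. Arlot. Choosing a penalty for model selection in heteroscedastic
regression. arXiv:0812.3141.
\bibitem{Arl:VF} S. Arlot. $V$-fold cross-validation improved: $V$-fold penalization.
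arXiv:0802.0566.
\bibitem{Arl:RP} S. Arlot. Model selection by resampling penalization.
\emph{Electron. J. Stat.} 3, 2009.
\bibitem{BBJM} P. Bayle, A. Bayle, L. Janson and L. Mackey. Cross-validation confidence
intervals for test error. \emph{NeurIPS}, 2020.
\bibitem{BM} L. Birg\'e and P. Massart. Minimal penalties for Gaussian model selection.
\emph{Probab. Theory Related Fields} 138, 2007.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}.
Oxford University Press, 2013.
\bibitem{Bre96} L. Breiman. Bagging predictors. \emph{Mach. Learn.} 24, 1996.
\bibitem{Bre01} L. Breiman. Random forests. \emph{Mach. Learn.} 45, 2001.
\bibitem{Cor} M. Cornec. Estimating subagging by cross-validation. arXiv:1011.5142.
\bibitem{CG} R. Cory-Wright and A. G\'omez. Stability regularized cross-validation.
arXiv:2505.06927.
\bibitem{DRST} I. Diakonikolas, P. Raghavendra, R. A. Servedio and L.-Y. Tan. Average
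sensitivity and noise sensitivity of polynomial threshold functions. arXiv:0909.5011.
\bibitem{DPRK} J.-H. Du, P. Patil, K. Roeder and A. K. Kuchibhotla. Extrapolated
cross-validation for randomized ensembles. arXiv:2302.13511.
\bibitem{Hoe} W. Hoeffding. A class of statistics with asymptotically normal
distribution. \emph{Ann. Math. Statist.} 19, 1948.
\bibitem{JRT} A. Juditsky, P. Rigollet and A. B. Tsybakov. Learning by mirror averaging.
\emph{Ann. Statist.} 36, 2008.
\bibitem{KKV} S. Kale, R. Kumar and S. Vassilvitskii. Cross-validation and mean-square
stability. \emph{Innovations in Computer Science}, 2011.
\bibitem{Kane} D. M. Kane. The correct exponent for the Gotsman--Linial conjecture.
\emph{Comput. Complexity} 23, 2014. arXiv:1210.1283.
\bibitem{Koh} R. Kohavi. A study of cross-validation and bootstrap for accuracy
estimation and model selection. \emph{IJCAI}, 1995.
\bibitem{LM} G. Lecu\'e and C. Mitchell. Oracle inequalities for cross-validation type
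procedures. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{Li} K.-C. Li. Asymptotic optimality for $C_p$, $C_L$, cross-validation and
generalized cross-validation: discrete index set. \emph{Ann. Statist.} 15, 1987.
\bibitem{LB} R. Liang and R. F. Barber. Algorithmic stability implies
training-conditional coverage for distribution-free prediction methods.
arXiv:2311.04295.
\bibitem{LY} C. Lim and B. Yu. Estimation stability with cross-validation (ESCV).
\emph{J. Comput. Graph. Statist.} 25, 2016.
\bibitem{NS} F. Navarro and A. Saumard. Slope heuristics and $V$-fold model selection in
heteroscedastic regression using strongly localized bases. arXiv:1505.05654.
\bibitem{Per} Y. Peres. Noise stability of weighted majority. arXiv:math/0412377.
\bibitem{PWB} P. Probst, M. Wright and A.-L. Boulesteix. Hyperparameters and tuning
strategies for random forest. arXiv:1804.03515.
\bibitem{RP} B. Ramosaj and M. Pauly. Consistent estimation of residual variance with
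random forest out-of-bag errors. arXiv:1812.06270.
\bibitem{SN} A. Saumard and F. Navarro. Finite sample improvement of Akaike's
information criterion. \emph{IEEE Trans. Inform. Theory} 67, 2021.
\bibitem{SW} J. Shao and C. F. J. Wu. A general theory for jackknife variance
estimation. \emph{Ann. Statist.} 17, 1989.
\bibitem{SBW} J. A. Soloff, R. F. Barber and R. Willett. Bagging provides
assumption-free stability. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem{VDL} A. W. van der Vaart, S. Dudoit and M. J. van der Laan. Oracle inequalities
for multi-fold cross validation. \emph{Statist. Decisions} 24, 2006.
\end{thebibliography}

\end{document}
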